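\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\Pb}{\overline\Phi}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Exact solution of a rank-based Markov chain\\ with self-organized criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In Swart's canyon model, also known as the random model of forgetting,
particles arrive at uniform positions in the unit interval, and each arrival
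deletes the current minimum if it lands to its right. The limit superior of
the minimum is known to be $\pc=1-e^{-1}$. We find the exact law of the whole
configuration, at every finite time and in equilibrium. After $n$ steps, it is
a union of independent, explicit clusters, one for each cycle of a uniform
permutation of $n$ elements. From this we derive necessary and sufficient
tests for the almost sure speed at which the limit superior is approached. We
also settle the two problems left open by Swart. The critical return time has
tail $(\pi n)^{-1/2}$, and the equilibrium configuration coincides, up to
finitely many points, with a Cox process built from the concave majorant of
Brownian motion.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Main results}

Fix independent random variables $U_1,U_2,\ldots$, uniform on $[0,1]$, and a
finite set $x\subset[0,1]$ of \emph{particles}. The \emph{canyon model}
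started in $X^x_0:=x$ is the Markov chain
\be\label{rule}
X^x_k:=\begin{cases}
X^x_{k-1}\cup\{U_k\}&\mbox{if }U_k<M^x_{k-1},\\
(X^x_{k-1}\cup\{U_k\})\setminus\{M^x_{k-1}\}&\mbox{if }U_k>M^x_{k-1},
\end{cases}
\ee
where $M^x_k:=\min(X^x_k\cup\{1\})$. We drop the superscript when
$x=\emptyset$, and we write
\[
\pc:=1-e^{-1},\qquad\sig:=\sqrt2/e,\qquad
\tau^q:=\inf\{k\geq1:M_k>q\}\quad(0<q<1).
\]
The model was introduced by Swart \cite{Swa17}, whose main theorem states that
\be\label{swart}
\limsup_{k\to\infty}M^x_k=\pc\quad\mbox{a.s.}
\ee
He also proved that $\tau^q$ is a.s.\ finite if and only if $q\leq\pc$, and
has finite mean if and only if $q<\pc$. Moreover, there is a random set
$X_\infty\subset[0,\pc)$ such that for each $q<\pc$, the law of
$X^x_k\cap[0,q]$ converges in total variation to that of the finite set
$X_\infty\cap[0,q]$. Theorems~\ref{T:min}--\ref{T:shape} below give sharp
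forms of these three results. They rest on an exact description of the
process, which is Theorem~\ref{T:exact}.

We begin with the speed of convergence in (\ref{swart}). Let
$\Pb(h):=\P[Z>h]$, where $Z$ is standard normal.

\begin{theorem}[Envelopes of the minimum]\label{T:min}
Let $x\subset[0,1]$ be finite and let $(\eps_k)_{k\geq1}$ be any nonincreasing
sequence of positive numbers.
\begin{enumerate}
\item The event that $M^x_k>\pc+\eps_k$ for infinitely many $k$ has
probability zero or one according as
\be\label{uptest}
\sum_{k\geq1}\frac1k\,\Pb\big(\eps_k\sqrt k/\sig\big)
\ee
converges or diverges.
\item The event that $\sup_{l\geq k}M^x_l\leq\pc+\eps_k$ for infinitely many
$k$ has probability zero or one according as $\sum_{k\geq1}\eps_k/\sqrt k$
converges or diverges.
\end{enumerate}
In particular,
\be\label{LIL}
\limsup_{k\to\infty}\sqrt{\frac{k}{\log\log k}}\,\big(M^x_k-\pc\big)
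=\frac2e\quad\mbox{a.s.}
\ee
\end{theorem}

The test (\ref{uptest}) differs from the Kolmogorov--Erd\H{o}s test for random
walks. If $k\eps_k^2/\sig^2=2\log\log k+\gamma\log\log\log k$ for large $k$,
then (\ref{uptest}) converges precisely when $\gamma>1$, whereas the classical
threshold is $\gamma=3$.

The law of $\tau^q$ can be expressed through a random walk. Let
$\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ with
\be\label{xi}
\P[\xi=j]=\frac{j-1}{j!}\qquad(j\geq2).
\ee
Let $(S^q_n)_{n\geq0}$ be the walk started in $0$ whose steps equal $-1$ with
probability $q$ and are otherwise distributed as $\xi-1$. Define $a=a(q)>0$
and $\rho=\rho(q)$ by
\be\label{arho}
(1-q)(a^2-a+1)e^a=1,\qquad\rho:=\frac{a}{a^2-a+1}.
\ee
The function $(a^2-a+1)e^a$ has derivative $(a^2+a)e^a$, so $a(q)$ is well
defined, smooth and increasing on $(0,1)$. At $q=\pc$ one has $a=\rho=1$, and
$\rho<1$ for all other $q$.

\begin{theorem}[Law of the return time]\label{T:return}
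For $0<q<1$ and $n\geq1$, one has $\P[\tau^q=1]=1-q$,
\be\label{taulaw}
\P[\tau^q=n+1]=\frac{1-q}{n}\sum_{j=1}^n\frac{\P[S^q_n=-j]}{(j-1)!},
\qquad\P[\tau^q=\infty]=e\,(q-\pc)_+ .
\ee
Uniformly for $q$ in compact subsets of $(0,1)$,
\be\label{tauas}
\P[\tau^q=n]=\frac{\rho^n}{\sqrt{2\pi(1+a)n^3}}\,\big(1+O(n^{-1/2})\big).
\ee
In particular, $\P[\tau^{\pc}\geq n]\sim(\pi n)^{-1/2}$ as $n\to\infty$.
\end{theorem}

The exponent $1/2$ was conjectured in \cite{Swa17} on the basis of
simulations. This power law is what justifies calling the model critical. The
other open problem of \cite{Swa17} asks for the shape of $X_\infty$ near
$\pc$. Let $(B_t)_{t\geq0}$ be a standard Brownian motion, let
$\Gamma_1<\Gamma_2<\cdots$ be the points of an independent rate one Poisson
process on $(0,\infty)$, and set
\[
H_s:=\sup_{t\geq0}\,(\sig B_t-st)\qquad(s>0).
\]
We write $\dtv(V,W):=\sup_A|\P[V\in A]-\P[W\in A]|$.

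\begin{theorem}[The equilibrium configuration]\label{T:shape}\mbox{}
\begin{enumerate}
\item For each $0<q<\pc$, the distance
$\dtv\big(X_n\cap[0,q],X_\infty\cap[0,q]\big)$ lies between two positive
multiples of $n^{-3/2}\rho^n$, with constants depending only on $q$.
\item One can couple $X_\infty$ to $(B,\Gamma)$ in such a way that the
symmetric difference of $X_\infty$ and
\be\label{cox}
\Big\{\pc-\sup_{t>0}\frac{\sig B_t-\Gamma_i}{t}:i\geq1\Big\}
\ee
is a.s.\ finite.
\item As $\eps\downarrow0$, the process
$\big(\eps\,|X_\infty\cap[0,\pc-\eps s]|\big)_{s>0}$ converges in law to
$(H_s)_{s>0}$, with respect to locally uniform convergence on $(0,\infty)$.
\end{enumerate}
\end{theorem}

We now describe the exact solution. For $k\geq1$, let
\be\label{J}
J_k:=\min\{j\geq1:\xi_1+\cdots+\xi_j\geq k\}.
\ee
A \emph{cluster of order $k$} is a random set $\Xi_k$ obtained by drawing $k$
independent uniform points in $[0,1]$, independently of $J_k$, and keeping the
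$J_k$ largest of them. Its \emph{height} is $Q_k:=\min\Xi_k$. Let $\Pi$ be the
Poisson process of pairs (order, cluster) that contains, independently for
each $k\geq1$, a Poisson number with mean $1/k$ of independent clusters of
order $k$.

Call a time $n\geq1$ an \emph{outlet} if $M_n>M_l$ for all $l>n$. We will see
that there are a.s.\ infinitely many outlets $T_1<T_2<\cdots$. We set
$T_0:=0$. The particles present at an outlet are never removed, so
$X_{T_{i-1}}\subset X_{T_i}$.

\begin{theorem}[Cluster representation]\label{T:exact}\mbox{}
\begin{enumerate}
\item Let $n\geq1$. Take a uniform permutation of $\{1,\ldots,n\}$ and, for
each of its cycles, an independent cluster whose order is the length of the
cycle. The union of these clusters has the law of $X_n$.
\item The union of all clusters of $\Pi$, intersected with $[0,\pc)$, has the
law of $X_\infty$.
\item The sequence
$\big(T_i-T_{i-1},\,X_{T_i}\setminus X_{T_{i-1}}\big)_{i\geq1}$ has the law of
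the elements of $\Pi$ of height greater than $\pc$, listed by decreasing
height. The variables $e(M_{T_i}-\pc)$, $i\geq1$, are distributed as the
partial products of an i.i.d.\ sequence of uniform variables on $[0,1]$.
\end{enumerate}
\end{theorem}

Thus the same Poisson process describes the equilibrium below $\pc$ and the
particles that stay forever above $\pc$. A special case of (iii) is that
$\max_{k\geq1}M_k$ is exactly uniform on $[\pc,1]$.

\subsection{Relation to known results}

\subsubsection*{The random model of forgetting}

The chain (\ref{rule}) was also proposed as a model of memory by Georgiou,
Katkov and Tsodyks \cite{GKT21}. The strongest earlier results that we know of
are those of Alon, Elboim and Sly \cite{AES24}. They prove a functional
central limit theorem for $|X_n|$. They also show that
$n^{-1/2}|X_{\lfloor tn\rfloor}\cap[0,\pc+yn^{-1/2}]|$ converges, jointly in
$t$ and $y$, to $\sig B_t+yt$ reflected at zero. The constant $\sig$ is
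therefore theirs. Both \cite{Swa17} and \cite{AES24} work with the additive
functional that gives weight $1/(1-u)$ to a particle at $u$. In \cite{AES24}
this weight is explained by viewing an excursion as a multitype branching
process. The product martingale in Section~\ref{S:weight} expresses their
branching property in terms of generating functions.

An invariance principle does not by itself determine the almost sure envelopes
of Theorem~\ref{T:min} or the local probabilities of Theorem~\ref{T:return}.
Of our results, the closest to \cite{AES24} is Theorem~\ref{T:shape}~(iii),
which is what one obtains from their theorem by formally exchanging the limits
$n\to\infty$ and $t\to\infty$. Part~(ii) is much finer, since it identifies
all but finitely many of the individual particles.

\subsubsection*{Email models and invasion percolation}

Power laws at the critical point are known for the email model of Gabrielli
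and Caldarelli \cite{GC09} and for the modified Bak-Sneppen model of Meester
and Sarkar \cite{MS12}. For a version of the email model, Formentin and Swart
\cite{FS16} proved the analogue of Theorem~\ref{T:shape}~(iii), interpreted
$-\partial_sH_s$ as a local Poisson density, and conjectured the same limit
for the canyon model. Their proof uses that the number of items beyond a given
level is a reflected random walk. In the canyon model this number is not
Markov.

The word outlet comes from invasion percolation. On regular trees, the
successive future maxima of the invaded weights have a Markovian structure
similar to that in Theorem~\ref{T:exact}~(iii); see \cite{AGHS08,Goo12}.

\subsubsection*{Concave majorants}

For a random walk with continuous step distribution, the lengths of the faces
of the concave majorant are distributed as the cycle lengths of a uniform
permutation. This circle of ideas is due to Sparre Andersen, Bohnenblust and
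Spitzer; see \cite{Spi56,AP11}, and \cite{Gro83,PU12} for continuous time. Its
counterpart for words is the Lyndon factorization \cite{CFL58}. Our
factorization in Section~\ref{S:prime} is modelled on these, with the minimum
of the configuration in the role of the slope of a face.

\section{Proofs}

Apart from the results quoted around (\ref{swart}), we use two elementary
facts from \cite{Swa17}. The first is the \emph{restriction property}:
$X^x_k\cap[0,q]$ is a function of $X^x_{k-1}\cap[0,q]$ and $U_k$. The second
is \emph{monotonicity}: $x\subset y$ implies $X^x_k\subset X^y_k$ for all $k$.
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Prime words}\label{S:prime}

A \emph{word} is a finite sequence of distinct \emph{letters} from $(0,1)$.
Let $X(w)$ be the configuration obtained from $\emptyset$ by inserting the
letters of $w$ one by one according to (\ref{rule}). The \emph{height} of $w$
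is $m(w):=\min(X(w)\cup\{1\})$. The height of a nonempty word is one of its
letters. A word counts as a prefix of itself. We call a nonempty word $w$
\emph{prime} if $m(w')\leq m(w)$ for each nonempty prefix $w'$ of $w$.

\begin{lemma}[Concatenation]\label{L:concat}
For a word $vw$ with $w$ nonempty, the following are equivalent.
\begin{enumerate}
\item $m(w')<m(v)$ for each nonempty prefix $w'$ of $w$.
\item $m(vw')<m(v)$ for each nonempty prefix $w'$ of $w$.
\end{enumerate}
If they hold, then $X(vw')=X(v)\cup X(w')$ and $m(vw')=m(w')$ for all such
$w'$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$. Let $w$ be a single letter $u$. If
$u<m(v)$, then all statements hold, and if $u>m(v)$, then (i) and (ii) both
fail.

Now let $w=w'u$ with $w'$ nonempty, and assume that (i) or (ii) holds for $w$.
By induction both hold for $w'$, and $X(vw')=X(v)\cup X(w')$ has the same
minimum as $X(w')$. The letter $u$ therefore removes the same particle, or no
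particle, from these two sets. This gives $X(vw)=X(v)\cup X(w)$, so
$m(vw)=m(v)\wedge m(w)$. Hence $m(vw)<m(v)$ if and only if $m(w)<m(v)$, and in
that case $m(vw)=m(w)$.
\end{proof}

Let $w$ have length $n$, and let $m_j$ be the height of its prefix of length
$j$. We call $j\in\{1,\ldots,n\}$ a \emph{cut} if $m_j>m_l$ for all
$j<l\leq n$. In particular, $n$ is a cut.

\begin{lemma}[Prime factorization]\label{L:factor}
Each nonempty word can be written in exactly one way as $w=w_1\cdots w_r$ with
$w_1,\ldots,w_r$ prime and $m(w_1)>\cdots>m(w_r)$. The factors end at the cuts
$j_1<\cdots<j_r$ of $w$, and
\[
m(w_i)=m_{j_i},\qquad X(w)=X(w_1)\cup\cdots\cup X(w_r).
\]
Moreover, $X(w_i)$ consists of all letters of $w_i$ that are at least
$m(w_i)$.
\end{lemma}

\begin{proof}
Split $w$ after each of its cuts into words $w_1,\ldots,w_r$, and set
$j_0:=0$. For $j_{i-1}<l\leq j_i$, the last index at which $m_l,\ldots,m_n$
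attains its maximum is the first cut not smaller than $l$, which is $j_i$.
Thus $m_l\leq m_{j_i}<m_{j_{i-1}}$. So condition (ii) of Lemma~\ref{L:concat}
holds for the words $w_1\cdots w_{i-1}$ and $w_i$, and the nonempty prefixes
of $w_i$ have heights $m_l$, $j_{i-1}<l\leq j_i$. It follows that $w_i$ is
prime with height $m_{j_i}$. The same lemma gives the formula for $X(w)$.

Conversely, let $w=w_1\cdots w_r$ be any product of primes with decreasing
heights. Applying condition (i) of Lemma~\ref{L:concat} successively for
$i=1,\ldots,r$, we get $m(w_1\cdots w_{i-1}w')=m(w')\leq m(w_i)$ for each
nonempty prefix $w'$ of $w_i$, with equality for $w'=w_i$. The cuts of $w$ are
therefore exactly the ends of the factors, which proves uniqueness.

Finally, a letter that is removed while $w_i$ is read is the height of a
nonempty prefix of $w_i$. As $w_i$ is prime, no letter greater than $m(w_i)$
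is removed. This proves the last statement.
\end{proof}

Primality of $w$ and the number $|X(w)|$ depend only on the relative order of
the letters. Let $J'_k$ be distributed as $|X(w)|$, where $w$ is uniform among
the prime orderings of $k$ given letters. (The increasing ordering is always
prime.) Define $\Xi'_k$ and $Q'_k$ like $\Xi_k$ and $Q_k$, but with $J'_k$ in
place of $J_k$.

\begin{proposition}[Cycle structure]\label{P:cycle}
Let $w_1,\ldots,w_r$ be the prime factors of $U_1\cdots U_n$, with lengths
$|w_i|$. The unordered collection of pairs $(|w_i|,X(w_i))$ has the following
law: take a uniform permutation of $\{1,\ldots,n\}$ and, for each cycle, an
independent copy of $(k,\Xi'_k)$, where $k$ is the length of the cycle.
\end{proposition}

\begin{proof}
Primes on disjoint sets of letters have distinct heights. By
Lemma~\ref{L:factor}, the orderings of a set $A$ of $n$ letters are therefore
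in bijection with the partitions of $A$ together with a prime ordering of each
block. If $\alpha_k$ is the number of prime orderings of $k$ letters, then
\[
n!=\sum_{\mathcal P}\prod_{b\in\mathcal P}\alpha_{|b|}\qquad(n\geq1),
\]
where $\mathcal P$ runs over the partitions of $A$. These equations determine
the $\alpha_k$ recursively. The cycle decomposition of permutations shows that
they are solved by $\alpha_k=(k-1)!$.

Given $A=\{U_1,\ldots,U_n\}$, the word $U_1\cdots U_n$ is a uniform ordering
of $A$. Its factors thus induce the partition $\mathcal P$ with probability
$\prod_{b\in\mathcal P}(|b|-1)!/n!$, just as the cycles of a uniform
permutation of $A$ do. Given $\mathcal P$, the factors are independent uniform
prime orderings of the blocks. By the last statement of Lemma~\ref{L:factor},
the sets $X(w_i)$ arise by keeping in each block $b$ its $J'_{|b|}$ largest
elements, with independent copies of these numbers for different blocks.

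A uniform permutation of $A$ can be generated by letting an independent
uniform permutation of $\{1,\ldots,n\}$ act on the indices of
$U_1,\ldots,U_n$. Given the latter permutation, its cycles carry independent
samples of uniform points. This proves the claim.
\end{proof}

\subsection{Multiplicative weight functions}\label{S:weight}

To identify $J'_k$, we compute the law of $\tau^q$. Fix $0<q<1$ and write
$S_n=S^q_n$. From (\ref{xi}) we get $\P[\xi>j]=1/j!$ for $j\geq0$,
$\E[\xi]=e$, and
\be\label{f}
f(y):=\E\big[y^{S_1+1}\big]=1-(1-q)(1-y)e^y,\qquad\E[S_1]=e(\pc-q).
\ee
Let $\kappa:=\inf\{n:S_n=-1\}$ and $\psi=\psi(z):=\E[z^\kappa]$ for $0<z<1$,
where $z^\infty:=0$. The walk moves down only by unit steps. Hence
$\psi=zf(\psi)$, and $\kappa$ is a.s.\ finite if and only if $q\geq\pc$. The
hitting time theorem (see \cite{HK08}) says that
\be\label{hit}
\psi(z)^j=\sum_{n\geq1}\frac jn\,\P[S_n=-j]\,z^n\qquad(j\geq1).
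\ee
Define
\be\label{phi}
\phi=\phi(z):=z(1-q)e^{\psi(z)}.
\ee
The equation $\psi=zf(\psi)$ reads $\psi=z-(1-\psi)\phi$, or equivalently
\be\label{WH}
(1-\phi)(1-\psi)=1-z.
\ee
In particular, $0<\phi<1$. Letting $z\uparrow1$ in (\ref{WH}) if $q<\pc$, and
in (\ref{phi}) if $q\geq\pc$, we find that
\be\label{phione}
1-\phi(1-)=e\,(q-\pc)_+.
\ee

\begin{proposition}[Generating function of the return time]\label{P:gen}
One has $\E[z^{\tau^q}]=\phi(z)$ and
\be\label{Mlaw}
\P[M_n>q]=\P[\kappa>n]\qquad(n\geq0).
\ee
If $q\leq\pc$, then for each finite $x$ the time
$\theta^x:=\inf\{k\geq0:M^x_k>q\}$ is a.s.\ finite.
\end{proposition}

\begin{proof}
The map $y\mapsto y-(1-\phi)\log(1-y/\phi)$ has derivative $(1-y)/(\phi-y)$
and is an increasing bijection from $[0,\phi)$ to $[0,\infty)$. We can
therefore define an increasing function $I:[0,q]\to[0,\phi)$ by
\[
I(s)-(1-\phi)\log\big(1-I(s)/\phi\big)=zs.
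\]
At $y=\phi-z(1-q)=\phi(1-e^{-\psi})$, the map takes the value
$\phi-z(1-q)+(1-\phi)\psi$, which equals $zq$ by (\ref{WH}). So
$I(q)=\phi-z(1-q)$. Set
\[
g(s):=\frac{\phi-I(s)}{1-I(s)}\quad(0\leq s\leq q),\qquad
g(s):=1\quad(q<s\leq1).
\]
Then $0<g\leq1$, and $I'=zg$ on $[0,q]$. Consequently
\be\label{gint}
z\int_0^sg(u)\,\di u=I(s),\qquad z\int_s^1g(u)\,\di u=\phi-I(s)
\qquad(0\leq s\leq q).
\ee

Give a configuration the weight $W(x):=\prod_{u\in x}g(u)$. If $x$ has minimum
$s\leq q$, then by (\ref{rule}) and (\ref{gint}),
\[
z\,\E[W(X^x_1)]=W(x)\Big(I(s)+\frac{\phi-I(s)}{g(s)}\Big)=W(x).
\]
Hence $z^kW(X^x_k)$, stopped at $\theta^x$, is a bounded martingale. The weight
equals one at time $\theta^x$, so $\E[z^{\theta^x}]=W(x)$. Conditioning on
$X_1=\{U_1\}$, we obtain $\E[z^{\tau^q}]=z\int_0^1g(u)\,\di u=\phi$.

By the restriction property, the times $n\geq0$ with $M_n>q$ form a renewal
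process whose increments are distributed as $\tau^q$. With (\ref{WH}), this
gives
\be\label{renew}
\sum_{n\geq0}z^n\,\P[M_n>q]=\frac1{1-\phi}=\frac{1-\psi}{1-z}
=\sum_{n\geq0}z^n\,\P[\kappa>n],
\ee
which proves (\ref{Mlaw}). Finally,
$g\geq g(q)=z(1-q)/\big(1-\phi+z(1-q)\big)$. If $q\leq\pc$, then this bound
tends to one as $z\uparrow1$ by (\ref{phione}), so $\P[\theta^x<\infty]=1$.
\end{proof}

\begin{lemma}[Irrelevance of the initial state]\label{L:init}
For each finite $x$, a.s.\ $M^x_k=M_k$ for all large $k$. Each event in the
tail $\sig$-algebra of $(M_k)_{k\geq0}$ has probability zero or one.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:gen}, there are a.s.\ a time $n$ and a level $q>\pc$
with $M^x_n>q$. By monotonicity, also $M_n>q$. The restriction property gives
$X^x_k\cap[0,q]=X_k\cap[0,q]$ for all $k\geq n$, and by (\ref{swart}) this set
is nonempty for large $k$. This proves the first claim.

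Now fix any $n$ and apply the first claim at time $n$, with $x=X_n$. It shows
that $(M_k)$ eventually agrees with the minimum of the process restarted from
$\emptyset$ at time $n$. A tail event is therefore independent of
$U_1,\ldots,U_n$ for each $n$, and hence trivial.
\end{proof}

\subsection{The cluster representation}

We first record some properties of outlets. Set
\[
M^*_k:=\sup_{l\geq k}M_l,\qquad
\Lambda_q:=\max\{k\geq0:M_k>q\}\quad(\pc<q<1).
\]
Almost surely, (\ref{swart}) holds and $M_k>\pc$ for infinitely many $k$. So
for each $k\geq1$, the supremum $M^*_k$ is attained, and it is attained only
finitely often. The last time at which it is attained is the first outlet not
smaller than $k$. It follows that there are infinitely many outlets, that
$M_{T_i}$ decreases strictly to $\pc$, and that
\be\label{outlet}
M^*_k=M_{T_i}\quad(T_{i-1}<k\leq T_i),\qquad
\Lambda_q=\sum_{i\geq1}(T_i-T_{i-1})1_{\{M_{T_i}>q\}}.
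\ee

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Let $0<z<1$ and let $G$ be independent of $(U_k)$ with $\P[G=n]=(1-z)z^n$,
$n\geq0$. In a uniform permutation of $G$ elements, the numbers of cycles of
lengths $k=1,2,\ldots$ are independent Poisson variables with means $z^k/k$
\cite{SL66}. By Proposition~\ref{P:cycle}, the pairs $(|w|,X(w))$, where $w$
runs over the prime factors of $U_1\cdots U_G$, therefore form a Poisson
process $\Pi_z$ with intensity
\be\label{Piz}
\sum_{k\geq1}\frac{z^k}{k}\,\P[(k,\Xi'_k)\in\cdot\,].
\ee
By Lemma~\ref{L:factor}, $X_G$ is the union of the sets in $\Pi_z$.

(i) By (\ref{renew}), $\P[M_G>q]=1-\psi$. This is also the probability that
$\Pi_z$ has no element of height at most $q$. Using (\ref{hit}), we get
\be\label{spitzer}
\sum_{k\geq1}\frac{z^k}k\,\P[Q'_k\leq q]=-\log(1-\psi)
=\sum_{j\geq1}\frac{\psi^j}j=\sum_{k\geq1}\frac{z^k}k\,\P[S^q_k<0].
\ee
Thus $\P[Q'_k>q]=\P[S^q_k\geq0]$. On the left we condition on the number of
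uniform points above $q$, and on the right on the number of upward steps. This
yields
\[
\sum_{j=0}^k\binom kj(1-q)^jq^{k-j}\,
\Big(\P[J'_k\leq j]-\P[\xi_1+\cdots+\xi_j\geq k]\Big)=0\qquad(0<q<1).
\]
The polynomials $(1-q)^jq^{k-j}$, $0\leq j\leq k$, are linearly independent,
so $J'_k$ has the law of $J_k$. Part (i) now follows from Lemma~\ref{L:factor}
and Proposition~\ref{P:cycle}. From here on we drop the primes from $\Xi'_k$
and $Q'_k$, and we note that
\be\label{Qlaw}
\P[Q_k>q]=\P[S^q_k\geq0].
\ee

(ii) As $z\uparrow1$, the intensity (\ref{Piz}) increases to that of $\Pi$.
Hence $\Pi_z$ converges to $\Pi$ in total variation on each set where $\Pi$
has finite intensity. For $q<\pc$ we have $\psi(1-)<1$, so by (\ref{spitzer})
the clusters of height at most $q$ form such a set. Only these clusters meet
$[0,q]$. Therefore $X_G\cap[0,q]$ converges in total variation to the union of
the clusters of $\Pi$, intersected with $[0,q]$. Since $G\to\infty$ in
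probability, it also converges to $X_\infty\cap[0,q]$. As $q<\pc$ is
arbitrary, (ii) follows.

(iii) By (\ref{spitzer}) and (\ref{WH}),
$\sum_kk^{-1}z^k\,\P[Q_k>q]=-\log(1-\phi)$. With (\ref{phione}) this gives
\be\label{above}
\sum_{k\geq1}\frac1k\,\P[Q_k>q]=-\log\big(e(q-\pc)\big)<\infty
\qquad(\pc<q<1).
\ee
Fix such a $q$. On the event $G\geq\Lambda_q$, the cuts $j$ of $U_1\cdots U_G$
with $M_j>q$ are exactly the outlets $T_i$ with $M_{T_i}>q$. On this event, by
Lemma~\ref{L:factor}, the elements of $\Pi_z$ of height greater than $q$ are
the pairs $(T_i-T_{i-1},X_{T_i}\setminus X_{T_{i-1}})$ with $M_{T_i}>q$, and
their heights are the $M_{T_i}$. The probability of the event tends to one as
$z\uparrow1$. By (\ref{above}), these pairs are therefore distributed as the
elements of $\Pi$ of height greater than $q$. Letting $q\downarrow\pc$ proves
the first statement of (iii). By (\ref{above}) again, the numbers
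$-\log(e(M_{T_i}-\pc))$ are the successive points of a rate one Poisson
process on $(0,\infty)$, which is the second statement.
\end{proof}

\subsection{Estimates near the critical point}

Differentiating (\ref{arho}) gives $a'(\pc)=e/2$. Since
$\rho^{-1}=1+(a-1)^2/a$, it follows that for $q=\pc+\de$ with
$|\de|\leq1/10$,
\be\label{rho}
a=1+O(|\de|),\qquad-\log\rho=\frac{\de^2}{2\sig^2}+O(|\de|^3),\qquad
c\de^2\leq-\log\rho\leq C\de^2.
\ee

\begin{lemma}[Local estimate]\label{L:local}
Uniformly for $n\geq1$, $j\geq0$ and $q$ in a compact subset of $(0,1)$,
\[
\P[S^q_n=-j]=\rho^na^j\Big(\frac1{\sqrt{2\pi(1+a)n}}
+O\Big(\frac{1+j}n\Big)\Big).
\]
\end{lemma}

\begin{proof}
By (\ref{arho}) and (\ref{f}), we have $f(a)=a\rho$, $f'(a)=(1-q)ae^a=\rho$
and $af''(a)=(1+a)\rho$. The tilted step distribution
$\tilde\P[S_1=j]:=\rho^{-1}a^j\,\P[S_1=j]$ is thus a probability law with mean
zero and variance $1+a$, and $\P[S_n=-j]=\rho^na^j\,\tilde\P[S_n=-j]$.

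Its characteristic function $\chi(t)=e^{-it}f(ae^{it})/f(a)$ is smooth in
$(q,t)$. Since the steps $1$ and $2$ both have positive probability,
$|\chi(t)|<1$ for $0<|t|\leq\pi$. By Taylor's formula and compactness,
$|\chi(t)|\leq e^{-ct^2}$ and $|\chi(t)-e^{-(1+a)t^2/2}|\leq C|t|^3$ on
$[-\pi,\pi]$, uniformly in $q$. Therefore
\[
\big|\chi(t)^n-e^{-n(1+a)t^2/2}\big|\leq Cn|t|^3e^{-c(n-1)t^2}
\qquad(|t|\leq\pi),
\]
and Fourier inversion gives
\[
\tilde\P[S_n=-j]=\frac{e^{-j^2/(2(1+a)n)}}{\sqrt{2\pi(1+a)n}}+O(1/n).
\]
The claim follows since $1-e^{-y^2}\leq|y|$.
\end{proof}

\begin{lemma}[Visits above the critical point]\label{L:tail}
For $0<\de\leq1/10$, $q=\pc+\de$ and $n\geq1$,
\begin{gather}
\P[M_n>q]\leq\frac{C\rho^n}{\sqrt n\,(1+n\de^2)},\label{Mtail}\\
c\,(1\wedge\de\sqrt n)\leq\P[\Lambda_q<n]\leq C\de\sqrt n.\label{Lam}
\end{gather}
\end{lemma}

\begin{proof}
Here $\kappa<\infty$ a.s., so (\ref{Mlaw}) and (\ref{hit}) give
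$\P[M_n>q]=\sum_{l>n}l^{-1}\P[S^q_l=-1]$. By Lemma~\ref{L:local}, the $l$-th
term is at most $Cl^{-3/2}\rho^l$, and it is at least $cl^{-3/2}\rho^l$ for
all $l$ larger than some constant $l_0$. By (\ref{rho}), the sum is at most
$C\rho^n(n^{-1/2}\wedge n^{-3/2}\de^{-2})$, which proves (\ref{Mtail}).
Keeping only the terms with $n+l_0<l\leq2(n+l_0)$, we also see that
$\P[M_n>q]\geq cn^{-1/2}$ for $1\leq n\leq\de^{-2}$.

By the renewal property and (\ref{phione}),
\[
\P[\Lambda_q<n]=\sum_{j=0}^{n-1}\P[M_j>q]\,\P[\tau^q=\infty]
=e\de\sum_{j=0}^{n-1}\P[M_j>q].
\]
This gives the upper bound in (\ref{Lam}) for all $n$, and the lower bound for
$n\leq\de^{-2}$. The lower bound for larger $n$ follows by monotonicity in
$n$.
\end{proof}

\begin{lemma}[Height of a cluster]\label{L:height}
One has $\dtv\big(Q_k-\pc,\,\sig Z/\sqrt k\big)\leq Ck^{-1/5}$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. The law of each of the $k$ steps in
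(\ref{Qlaw}) is an affine function of $q$. By the product rule, $Q_k$ has
density
\[
k\Big(\P[S^q_{k-1}+\xi-1\geq0]-\P[S^q_{k-1}-1\geq0]\Big)
=k\sum_{j\geq0}\frac{\P[S^q_{k-1}=-j]}{j!}
\]
at $q$, where $\xi$ is independent of the walk. For $q=\pc+\de$ with
$|\de|\leq k^{-2/5}$, Lemma~\ref{L:local} and (\ref{rho}) show that this
equals
\[
\frac{\sqrt k\,e^a\rho^{k-1}}{\sqrt{2\pi(1+a)}}\big(1+O(k^{-1/2})\big)
=\sqrt{\frac k{2\pi\sig^2}}\;e^{-k\de^2/(2\sig^2)}\big(1+O(k^{-1/5})\big).
\]
Apart from its last factor, the right-hand side is the density of
$\sig Z/\sqrt k$ at $\de$. Since
$\P[|\sig Z/\sqrt k|>k^{-2/5}]\leq Ck^{-1/5}$, the lemma follows.
\end{proof}

We next compare the entire part of a cluster below $\pc$ with a Poisson set.
Let
\[
\hat\Xi_k:=\{\pc-u:u\in\Xi_k,\ u<\pc\}.
\]
For $t>0$, take a rate $t$ Poisson process on $\R$, independent of $Z$, and
let $D_t$ be the set of its points in $(0,\sig Z/\sqrt t)$. This set is empty
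if $Z\leq0$.

\begin{lemma}[Poisson approximation of a cluster]\label{L:cluster}
For $k\geq1$ and $k\leq t\leq k+1$, one has
$\dtv(\hat\Xi_k,D_t)\leq Ck^{-1/10}$.
\end{lemma}

\begin{proof}
Again we may assume that $k$ is large. For $y>0$, let $K(y,\cdot)$ be the law
of the set that consists of $y$ and the points of a rate $t$ Poisson process
on $(0,y)$. For $y\leq0$, let it be the point mass at $\emptyset$.

In the definition of $D_t$, the last Poisson point before $\sig Z/\sqrt t$ is
$Y':=\sig Z/\sqrt t-\mathcal E/t$, with $\mathcal E$ standard exponential and
independent of $Z$. Given $Z$ and $\mathcal E$, the points to the left of $Y'$
still form a rate $t$ Poisson process. So $D_t$ has law $\E[K(Y',\cdot)]$.
Comparing normal densities, we find that
\[
\dtv\big(\sig Z/\sqrt k,\sig Z/\sqrt t\big)\leq C/k,\qquad
\dtv\big(\sig Z/\sqrt t,Y'\big)\leq C\,\E[\mathcal E]/\sqrt t.
\]
Set $Y:=\pc-Q_k$. By Lemma~\ref{L:height} and the symmetry of $Z$, we get
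$\dtv(Y,Y')\leq Ck^{-1/5}$. It therefore suffices to compare the law of
$\hat\Xi_k$ with $\E[K(Y,\cdot)]$.

We condition on $(J_k,Q_k)$. If $Y\leq0$, then $\hat\Xi_k=\emptyset$, in
agreement with $K(Y,\cdot)$. Let $Y>0$. The points of $\Xi_k$ other than $Q_k$
are $J_k-1$ independent uniform points in $(Q_k,1)$. So $\hat\Xi_k$ consists
of $Y$ and a binomial number of independent uniform points in $(0,Y)$, with
parameters $J_k-1$ and $Y/(e^{-1}+Y)$. The mean of this number is $rY$, where
$r:=(J_k-1)/(e^{-1}+Y)$. The law $K(Y,\cdot)$ has the same description, with a
Poisson number of mean $tY$ in place of the binomial one.

A binomial law with success probability $p$ is within total variation distance
$p$ of the Poisson law with the same mean \cite{BH84}. Two Poisson laws with
means $\lambda,\lambda'$ have Hellinger affinity
$\exp(-\frac12(\sqrt\lambda-\sqrt{\lambda'})^2)$, so their distance is at most
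$|\sqrt\lambda-\sqrt{\lambda'}|$. The conditional law of $\hat\Xi_k$ is thus
within distance
\be\label{conddist}
eY+\sqrt Y\,|r-t|/\sqrt t
\ee
of $K(Y,\cdot)$. By Lemma~\ref{L:height}, and by Chebyshev's inequality for
the sums in (\ref{J}), the event
\[
Y\leq k^{-2/5}\quad\mbox{and}\quad|J_k-k/e|\leq k^{3/5}
\]
has probability at least $1-Ck^{-1/5}$. If it occurs and $Y>0$, then
$|r-t|\leq Ck^{3/5}$, so (\ref{conddist}) is at most
$Ck^{-1/5+3/5-1/2}=Ck^{-1/10}$.
\end{proof}

\subsection{Proof of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{T:return}]
By Proposition~\ref{P:gen},
$\E[z^{\tau^q}]=z(1-q)\sum_{j\geq0}\psi(z)^j/j!$. Inserting (\ref{hit}) gives
the probabilities of the finite values of $\tau^q$, and (\ref{phione}) gives
$\P[\tau^q=\infty]$. The sum in (\ref{taulaw}) may be extended to all
$j\geq1$, so by Lemma~\ref{L:local},
\[
\P[\tau^q=n+1]=\frac{(1-q)ae^a\rho^n}{\sqrt{2\pi(1+a)n^3}}\,
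\big(1+O(n^{-1/2})\big).
\]
Since $(1-q)ae^a=\rho$, this proves (\ref{tauas}). At $q=\pc$ we obtain
$\P[\tau^{\pc}=n]\sim(4\pi n^3)^{-1/2}$, and summation gives the tail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:min}]
By Lemma~\ref{L:init}, we may take $x=\emptyset$.

(i) Put $h_k:=\eps_k\sqrt k/\sig$. Suppose first that (\ref{uptest}) diverges.
By Lemma~\ref{L:height}, $|\P[Q_k>\pc+\eps_k]-\Pb(h_k)|\leq Ck^{-1/5}$, so
also $\sum_kk^{-1}\P[Q_k>\pc+\eps_k]=\infty$. Hence $\Pi$ a.s.\ contains
infinitely many clusters whose height exceeds $\pc+\eps_k$, where $k$ is the
order of the cluster. By Theorem~\ref{T:exact}~(iii), there are a.s.\
infinitely many $i$ with
\[
M_{T_i}>\pc+\eps_{T_i-T_{i-1}}\geq\pc+\eps_{T_i}.
\]

Suppose next that (\ref{uptest}) converges. If $M_k>\pc+\eps_k$ and
$T_{i-1}<k\leq T_i$, then $M_{T_i}>\pc+\eps_{T_i}$ by (\ref{outlet}). By the
Borel--Cantelli lemma, it is therefore enough to show that the probabilities
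\[
b_n:=\P\big[n\mbox{ is an outlet and }M_n>\pc+\eps_n\big]
\]
are summable. By Lemma~\ref{L:concat}, $n$ is an outlet if and only if
$m(U_{n+1}\cdots U_l)<M_n$ for all $l>n$. Given $U_1,\ldots,U_n$ with $M_n=q$,
this has probability $\P[\tau^q=\infty]=e(q-\pc)_+$, since a.s.\ no later
letter equals $q$. With $V_n:=\sqrt n(M_n-\pc)/\sig$, we obtain
\be\label{bn}
b_n=\frac{e\sig}{\sqrt n}\,\E\big[V_n1_{\{V_n>h_n\}}\big]
=\frac{e\sig}{\sqrt n}\Big(h_n\P[V_n>h_n]
+\int_{h_n}^\infty\P[V_n>h]\,\di h\Big).
\ee
Let $n\geq1000$. For $q=\pc+\de$ with $0<\de\leq n^{-1/3}$, (\ref{rho}) gives
$\rho^n\leq Ce^{-n\de^2/(2\sig^2)}$. Using (\ref{Mtail}) for these $\de$, and
monotonicity in $\de$ for larger ones, we get
\[
\P[V_n>h]\leq\frac C{\sqrt n}\,\frac{e^{-h^2/2}}{1+h^2}+Ce^{-cn^{1/3}}
\qquad(h>0).
\]
We insert this into (\ref{bn}) and use that $V_n\leq\sqrt n$, together with
the standard bound $he^{-h^2/2}/(1+h^2)\leq\sqrt{2\pi}\,\Pb(h)$. The result is
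\[
b_n\leq Cn^{-1}\Pb(h_n)+Ce^{-cn^{1/3}},
\]
which is summable. This proves (i). If $\eps_k=\gamma\sqrt{(\log\log k)/k}$
for large $k$, then (\ref{uptest}) converges for $\gamma>\sig\sqrt2=2/e$ and
diverges for $0<\gamma<2/e$. This gives (\ref{LIL}).

(ii) Put $q_i:=\pc+\eps_{2^i}$ and $\beta_i:=2^{i/2}\eps_{2^i}$. By Cauchy
condensation, $\sum_k\eps_k/\sqrt k$ converges if and only if $\sum_i\beta_i$
does. Note that $\{M^*_n\leq q\}=\{\Lambda_q<n\}$.

If $M^*_k\leq\pc+\eps_k$ for some $2^i\leq k<2^{i+1}$, then
$M^*_{2^{i+1}}\leq q_i$. By (\ref{Lam}), this event has probability at most
$C\beta_i$, a bound that is trivial if $\eps_{2^i}>1/10$. The Borel--Cantelli
lemma settles the convergent case.

In the divergent case, we may replace $\eps_k$ by
$\eps_k\wedge(k^{-1/2}/10)$. This makes the event smaller and replaces
$\beta_i$ by $\beta_i\wedge(1/10)$, so the series still diverges. The events
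$A_i:=\{\Lambda_{q_i}<2^i\}$ then satisfy $c\beta_i\leq\P[A_i]\leq C\beta_i$
by (\ref{Lam}). Let $i<j$. By (\ref{outlet}) and Theorem~\ref{T:exact}~(iii),
the increment $\Delta:=\Lambda_{q_j}-\Lambda_{q_i}$ is independent of
$\Lambda_{q_i}$. Hence
\[
\P[A_i\cap A_j]\leq\P[A_i]\,\P[\Delta<2^j],\qquad
\P[\Delta<2^j]\,\P[\Lambda_{q_i}<2^j]\leq\P[\Lambda_{q_j}<2^{j+1}].
\]
Combining these inequalities with (\ref{Lam}), we find that
\[
\P[A_i\cap A_j]\leq\frac{C\beta_i\beta_j}{1\wedge2^{(j-i)/2}\beta_i}
\leq C\beta_i\beta_j+C\,2^{-(j-i)/2}\beta_j.
\]
So $\sum_{i,j\leq n}\P[A_i\cap A_j]\leq C(\sum_{i\leq n}\P[A_i])^2$ for large
$n$, while $\sum_i\P[A_i]=\infty$. By the Kochen--Stone lemma \cite{KS64},
infinitely many $A_i$ occur with positive probability. By Lemma~\ref{L:init},
this probability is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shape}]
(i) In this part, constants depend on $q$. By (\ref{Mlaw}), the probabilities
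that $X_n\cap[0,q]$ and $X_\infty\cap[0,q]$ are empty differ by
$\P[n<\kappa<\infty]$. This is at least $cn^{-3/2}\rho^n$ by (\ref{hit}) and
Lemma~\ref{L:local}.

For the upper bound, we run a second chain with the same $(U_k)$, started in
an independent copy of $X_\infty\cap[0,q]$. Its restriction to $[0,q]$ is
stationary. By monotonicity and the restriction property, it agrees with
$X_k\cap[0,q]$ from its first visit to $\emptyset$ onwards. These visits form
a stationary renewal process, so the first one occurs after time $n$ with
probability $\sum_{k>n}\P[\tau^q>k]/\E[\tau^q]$. By (\ref{tauas}) and since
$\rho<1$, this is at most $Cn^{-3/2}\rho^n$.

(ii) We use the following result of Groeneboom \cite{Gro83}, in the form given
in \cite[Corollary~3]{PU12}. The least concave majorant of
$(\sig B_t)_{t\geq0}$ is piecewise linear on $(0,\infty)$, and the pairs
$(t_j,y_j)$ of lengths and slopes of its faces form a Poisson process on
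$(0,\infty)^2$ with intensity $t^{-1}\di t\,\P[\sig Z/\sqrt t\in\di y]$.
Replacing $\sig B$ by its concave majorant does not change $H_s$, so
\be\label{Hsum}
H_s=\sum_jt_j(y_j-s)_+ .
\ee
The function $H$ is a.s.\ finite, positive and convex on $(0,\infty)$, with
limits $\infty$ at $0$ and $0$ at $\infty$. It is therefore a decreasing
bijection of $(0,\infty)$. By the definition of $H$, its inverse is
$H^{-1}(\gamma)=\sup_{t>0}(\sig B_t-\gamma)/t$.

Given $B$, take for each face an independent rate $t_j$ Poisson set in
$(0,y_j)$, and let $D$ be the union of these sets. By (\ref{Hsum}), given $B$,
the set $D$ is a Poisson process whose intensity gives mass $H_s$ to
$[s,\infty)$. Its image under $H$ is thus a rate one Poisson process
independent of $B$, which we take as $(\Gamma_i)_{i\geq1}$. Then the set
(\ref{cox}) equals $\pc-D$.

On the space of nonempty finite subsets of $(0,\infty)$, consider the measures
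\[
\mu_k:=\frac1k\,\P[\hat\Xi_k\in\cdot\,]\quad(k\geq1),\qquad
\nu_k:=\int_k^{k+1}\P[D_t\in\cdot\,]\,\frac{\di t}t\quad(k\geq0).
\]
By Theorem~\ref{T:exact}~(ii), $\pc-X_\infty$ is distributed as the union of
the sets in a Poisson process with intensity $\mu:=\sum_{k\geq1}\mu_k$. By the
marking theorem, $D$ is the union of the sets in a Poisson process with
intensity $\nu:=\sum_{k\geq0}\nu_k$. The measure $\nu_0$ is finite, because
$\P[D_t\neq\emptyset]\leq\E|D_t|\leq\sig\sqrt t$. By Lemma~\ref{L:cluster},
the total variation norms satisfy
\[
\sum_{k\geq1}\|\mu_k-\nu_k\|\leq C\sum_{k\geq1}\big(k^{-2}+k^{-11/10}\big)
<\infty.
\]
With $\lambda:=\sum_{k\geq1}\mu_k\wedge\nu_k$, we can thus write
$\mu=\lambda+\mu'$ and $\nu=\lambda+\nu'$, where $\mu'$ and $\nu'$ are finite
measures. We build the two Poisson processes from a common one with intensity
$\lambda$ and independent ones with intensities $\mu'$ and $\nu'$. The latter
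two consist of finitely many finite sets, so the two unions differ in finitely
many points. Sampling $(B,\Gamma)$ from its conditional law given $D$
completes the coupling.

(iii) Let $N(h):=|\{i:\Gamma_i\leq h\}|$. In the coupling of part (ii),
\[
\sup_{s>0}\Big|\,|X_\infty\cap[0,\pc-s]|-N(H_s)\Big|<\infty\quad\mbox{a.s.}
\]
By Brownian scaling, $(\eps H_{\eps s})_{s>0}$ has the law of $(H_s)_{s>0}$.
As $N$ is independent of $H$, the process $(\eps N(H_{\eps s}))_{s>0}$ has the
law of $(\eps N(H_s/\eps))_{s>0}$. By the strong law of large numbers, the
latter converges a.s.\ to $(H_s)_{s>0}$, uniformly on $[s_0,\infty)$ for each
$s_0>0$.
\end{proof}

\subsection{Some concluding remarks}

The concave majorant also describes the outlets up to finitely many
exceptions. Indeed, by Theorem~\ref{T:exact}~(iii) and Lemma~\ref{L:height},
the Poisson processes
\[
\{(T_i-T_{i-1},M_{T_i}-\pc):i\geq1\}\quad\mbox{and}\quad
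\{(\lfloor t_j\rfloor,y_j):t_j\geq1\}
\]
have intensities at finite total variation distance. As in the last proof,
they can be coupled so that they differ in finitely many points.

The cycle structure in Theorem~\ref{T:exact} came from a bijection, but the
law of $J_k$ was identified through generating functions. Since $\xi$ is
distributed as the first index $j\geq2$ with $U_j>U_{j-1}$, one may hope for a
bijective proof of this step as well. We have not found one.

The limit shape of \cite{FS16} was conjectured there for the Stigler-Luckock
model too. That model lacks the restriction property, and our arguments do not
apply to it.

\begin{thebibliography}{AGHS08}

\bibitem[AES24]{AES24}
N.~Alon, D.~Elboim, and A.~Sly.
On a random model of forgetting.
\emph{Ann.\ Appl.\ Probab.}~34(2) (2024), 2190--2207. ArXiv:2203.02614.

\bibitem[AGHS08]{AGHS08}
O.~Angel, J.~Goodman, F.~den Hollander, and G.~Slade.
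Invasion percolation on regular trees.
\emph{Ann.\ Probab.}~36(2) (2008), 420--466.

\bibitem[AP11]{AP11}
J.~Abramson and J.~Pitman.
Concave majorants of random walks and related Poisson processes.
\emph{Combin.\ Probab.\ Comput.}~20(5) (2011), 651--682.

\bibitem[BH84]{BH84}
A.D.~Barbour and P.~Hall.
On the rate of Poisson convergence.
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}~95 (1984), 473--480.

\bibitem[CFL58]{CFL58}
K.T.~Chen, R.H.~Fox, and R.C.~Lyndon.
Free differential calculus, IV.
\emph{Ann.\ of Math.}~68 (1958), 81--95.

\bibitem[FS16]{FS16}
M.~Formentin and J.M.~Swart.
The limiting shape of a full mailbox.
\emph{ALEA}~13(2) (2016), 1151--1164.

\bibitem[GC09]{GC09}
A.~Gabrielli and G.~Caldarelli.
Invasion percolation and the time scaling behavior of a queuing model of human
dynamics.
\emph{J.\ Stat.\ Mech.} (2009), P02046.

\bibitem[GKT21]{GKT21}
A.~Georgiou, M.~Katkov, and M.~Tsodyks.
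Retroactive interference model of forgetting.
\emph{J.\ Math.\ Neurosci.}~11 (2021), article 4.

\bibitem[Goo12]{Goo12}
J.~Goodman.
Exponential growth of ponds in invasion percolation on regular trees.
\emph{J.\ Stat.\ Phys.}~147 (2012), 919--941.

\bibitem[Gro83]{Gro83}
P.~Groeneboom.
The concave majorant of Brownian motion.
\emph{Ann.\ Probab.}~11(4) (1983), 1016--1027.

\bibitem[HK08]{HK08}
R.~van der Hofstad and M.~Keane.
An elementary proof of the hitting time theorem.
\emph{Amer.\ Math.\ Monthly}~115(8) (2008), 753--756.

\bibitem[KS64]{KS64}
S.~Kochen and C.~Stone.
A note on the Borel--Cantelli lemma.
\emph{Illinois J.\ Math.}~8 (1964), 248--251.

\bibitem[MS12]{MS12}
R.~Meester and A.~Sarkar.
Rigorous self-organised criticality in the modified Bak-Sneppen model.
\emph{J.\ Stat.\ Phys.}~149 (2012), 964--968.

\bibitem[PU12]{PU12}
J.~Pitman and G.~Uribe Bravo.
The convex minorant of a L\'evy process.
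\emph{Ann.\ Probab.}~40(4) (2012), 1636--1674.

\bibitem[SL66]{SL66}
L.A.~Shepp and S.P.~Lloyd.
Ordered cycle lengths in a random permutation.
\emph{Trans.\ Amer.\ Math.\ Soc.}~121 (1966), 340--357.

\bibitem[Spi56]{Spi56}
F.~Spitzer.
A combinatorial lemma and its application to probability theory.
\emph{Trans.\ Amer.\ Math.\ Soc.}~82 (1956), 323--339.

\bibitem[Swa17]{Swa17}
J.M.~Swart.
A simple rank-based Markov chain with self-organized criticality.
\emph{Markov Process.\ Relat.\ Fields}~23(1) (2017), 87--102. ArXiv:1405.3609.

\end{thebibliography}
\end{document}
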